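# Optimal Tests of Many Restrictions Under Heteroskedasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how powerful a test of many linear restrictions can be when it must be valid under unknown heteroskedasticity and the number of regressors may be proportional to the sample size. Under a verifiable condition on the design, we derive the exact asymptotic maximin power over all valid tests and construct a test that attains it. This test is invariant to the untested coefficients. Its asymptotic size is exact, with no bound on the regression function and no leave-three-out condition. We then drop the design condition. For every design with leverages bounded away from one, and every bound on the untested part of the regression function, a convex program gives the smallest detectable departure from the null, up to constants and in finite samples. In a simple panel model with $r$ restrictions, unknown heteroskedasticity raises this departure from order $r^{1/4}$ to order $r^{1/2}$.

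## 1 Introduction

Do firms pay different wages to the same worker? Do the units of a panel follow different trends? Such questions impose a large number $r$ of restrictions on a regression that also has many untested coefficients. Heteroskedasticity then invalidates the classical F test. Anatolyev and Sølvsten (2023, henceforth AS) restore validity through leave-one-out centering and leave-three-out scaling. Their leave-out (LO) test tends to be less powerful than the F test when both are valid, and its behavior depends on the untested coefficients. AS read the lost power as a price of robustness, and they leave open the best weighting of the restrictions and the gain from imposing the null. Behind these points lies one question: how powerful can a robust test of many restrictions be?

Our first result is an exact answer for a broad class of designs. Let $\theta$ be the part of the regression function that violates the null, and let $\sigma^2$ bound the error variances. The largest asymptotic power that a valid test of level $\alpha$ can guarantee against $\|\theta\|\ge\rho$ is
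$$\Phi\Big(z_\alpha+\frac{\rho^2}{\sqrt2\,\sigma^2v}\Big),\qquad z_\alpha=\Phi^{-1}(\alpha),$$
where $v$ is computed from the regressors and $\Phi$ is the standard normal distribution function. The bound covers all tests, including those that know the errors to be normal. We attain it with a test that uses neither normality nor $\sigma$. The bound coincides with the power of the F test if and only if the design is asymptotically balanced. The LO test can fall far short of it.

The main obstacle to attaining the bound is studentization. The null variance involves the products $\sigma_i^2\sigma_j^2$, and an invariant test may have no unbiased estimator of them among quartic polynomials. We show that the particular weighted sum that is needed can nevertheless be estimated consistently, with weights given by a linear program.

Our second result covers general designs in finite samples. A convex program bounds from below the departure that any valid test can detect. If leverages are bounded away from one, an explicit test detects a constant multiple of that departure, and it has correct size for all coefficients and all log-concave errors. The program shows when a bound on the regression function, as assumed by AS and by Kline, Saggio and Sølvsten (2020), supplies information that no other method can replace.

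Minimax testing with known or equal variances is classical (Baraud, 2002; Ingster and Suslina, 2003). We borrow its use of priors matched to quadratic tests. It gives the order $r^{1/4}$ to which AS compare their test, but it does not measure the cost of unknown variances. Optimality results for heteroskedastic regression with many regressors have concerned unbiased quadratic estimators (Rao, 1970; Kolesár, Min, Wang and Zhang, 2026). Chen (2026) studies which covariance features quadratic statistics can recover. We know of no earlier bound over all tests that reflects both unknown variances and many untested coefficients.

Our location estimator combines two known ideas. One is the inversion of a Hadamard product of projections (Hartley, Rao and Kiefer, 1969; Cattaneo, Jansson and Newey, 2018; Dobriban, Su, Yang and Zhang, 2018; Chao, Swanson and Woutersen, 2023). The other is the product of restricted and unrestricted residuals (Mikusheva and Sun, 2022). Existing invariant methods for the variance limit the dimension. Anatolyev and Korobka (2026) split the sample, which caps the dimension at a quarter of the sample size. Sunada, Matsushita and Otsu (2026) impose the null with a fixed number of untested coefficients, and Lim, Wang and Zhang (2024) allow $o(n)$ controls.

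Section 2 constructs the test, and Section 3 establishes its size and optimality. Section 4 treats general designs, Section 5 works through an example, and Section 6 concludes. Proofs are in the Appendix.

## 2 Efficient test

Consider the regression
$$y=X\beta+\varepsilon,$$
where $X$ is an $n\times m$ matrix of rank $m<n$, fixed or conditioned on. The errors are independent, with mean zero and variances $\sigma_i^2>0$. The hypothesis is $H_0:R\beta=0$, where $R$ has full row rank $r$. A hypothesis $R\beta=q$ takes this form after subtracting $X\beta_0$ from $y$, for any $\beta_0$ with $R\beta_0=q$.

With $S_{xx}=X'X$, define
$$M=I-XS_{xx}^{-1}X',\qquad B=XS_{xx}^{-1}R'(RS_{xx}^{-1}R')^{-1}RS_{xx}^{-1}X',\qquad H=I-M-B.$$
These are mutually orthogonal projections. Put $N=M+B$. The unrestricted and restricted residuals are $My$ and $Ny$, and the numerator of the F statistic is $y'By$. We split the regression function as
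$$X\beta=\eta+\theta,\qquad \eta=HX\beta,\quad\theta=BX\beta.$$
The null says that $\theta=0$, and $\eta$ is a nuisance parameter. The length $\|\theta\|$ is what AS denote by $\|\delta\|$.

For vectors, $\|\cdot\|$ is the Euclidean norm. For matrices, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ are the spectral, Frobenius and nuclear norms. Further, $|\cdot|_1$ is the sum of absolute entries, $|\cdot|_{\rm row}$ is the largest absolute row sum, $\langle\cdot,\cdot\rangle$ is the trace inner product, and $\odot$ is the entrywise product. The vector $\operatorname{diag}A$ is the diagonal of $A$, and $D_d$ is the diagonal matrix with diagonal $d$. A symmetric $A$ has positive and negative spectral parts $A_+$ and $A_-$, with $A=A_+-A_-$.

### 2.1 Test statistic

Define
$$\mathcal C=\{A:\ A=A'=NAN,\ BAB\succeq B\},\qquad \mathcal C_0=\{A\in\mathcal C:\ \operatorname{diag}A=0\}.$$
For $A\in\mathcal C_0$, the statistic $y'Ay$ does not depend on $\eta$. Its mean is $\theta'A\theta\ge\|\theta\|^2$ whatever the error variances are, and its null variance is
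$$V_A=2\sum_{i,j}A_{ij}^2\sigma_i^2\sigma_j^2 .$$
The constant that governs power is
$$v=\min_{A\in\mathcal C_0}\|A\|_F. \tag{1}$$
Since $BAB\succeq B$, we have $v\ge\sqrt r$.

### 2.2 Location estimator

The following condition is maintained until Section 4.

**Assumption 1.** The matrix $G=N\odot M$ is invertible, and $|G^{-1}|_{\rm row}\le\kappa$ for a constant $\kappa$.

The vector
$$\hat\sigma^2=G^{-1}(Ny\odot My)$$
is unbiased for $(\sigma_1^2,\dots,\sigma_n^2)'$ at every $\beta$ and does not depend on $\eta$. For $u\in\mathbb R^n$, we have $u'\hat\sigma^2=y'Q_uy$, where
$$Q_u=\tfrac12\big(ND_{G^{-1}u}M+MD_{G^{-1}u}N\big),\qquad \operatorname{diag}Q_u=u,\qquad BQ_uB=0.$$
Hence subtracting $Q_{\operatorname{diag}A}$ moves any $A\in\mathcal C$ into $\mathcal C_0$.

To approach the minimum in (1), put
$$\Gamma(d)=(B+BD_dB)_+,\qquad A(d)=\Gamma(d)-ND_dN .$$
Starting from $d^0=0$, compute
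$$d^{k+1}=d^k+\operatorname{diag}A(d^k),\qquad A_k=A(d^k)-Q_{\operatorname{diag}A(d^k)}. \tag{2}$$
The initial statistic is $y'A_0y=y'By-\sum_iB_{ii}\hat\sigma_i^2$, a recentered F numerator.

**Lemma 2.1.** *Under Assumption 1, $A_k\in\mathcal C_0$ and*
$$\|A_k\|\le(1+\kappa)3^k,\qquad \|A_k\|_*\le(1+\kappa)3^kr,\qquad \frac{\|A_k\|_F}{v}\le1+2\kappa(1+\kappa)\Big(1-\frac1\kappa\Big)^k.$$

### 2.3 Variance estimator

Let $A=A_k$. Estimating $V_A$ one product at a time may be impossible. Suppose the untested regressors are effects for groups of three. The restricted residuals of a group satisfy $\sum_ie_i^4=2\sum_{i<j}e_i^2e_j^2$, which makes the moment equations for the within-group products singular. We therefore match the weighted sum approximately.

Put $S=(A_++A_-)/\|A\|$. For symmetric matrices $U$ and $Z$, consider
$$\psi(y)=\sum_{a,b}U_{ab}\,\hat\sigma_a^2\hat\sigma_b^2+\sum_{a,b}Z_{ab}\,(Sy)_a^2(Sy)_b^2 .$$
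Write $Q_a$ for $Q_u$ when $u$ is the $a$-th unit vector. Under $H_0$, independence gives
$$\mathbb E[\psi(y)]=\sum_{i,j}(U+\mathcal TU+\mathcal SZ)_{ij}\,\mathbb E[\varepsilon_i^2\varepsilon_j^2], \tag{3}$$
where
$$(\mathcal TU)_{ij}=2\cdot\mathbf 1_{i\ne j}\sum_{a,b}U_{ab}Q_{a,ij}Q_{b,ij},\qquad
(\mathcal SZ)_{ij}=\sum_{a,b}Z_{ab}\big(S_{ai}^2S_{bj}^2+2\cdot\mathbf 1_{i\ne j}S_{ai}S_{aj}S_{bi}S_{bj}\big).$$
Let $\|U\|_\diamond=|U|_1+r|U|_{\rm row}$ and $\lambda=1/\log r$. We choose $U$ and $Z$ to minimize
$$|U+\mathcal TU+\mathcal SZ-2A\odot A|_1+\lambda\big(\|U\|_\diamond+\|Z\|_\diamond\big). \tag{4}$$
The first term controls bias, and the second controls variability.

**Lemma 2.2.** *Under Assumption 1, for fixed $k$, the minimum of (4) is $o(r)$ as $r\to\infty$.*

A large departure from the null could inflate $\psi(y)$, so we bound the influence of each residual. Let $\psi_L(y)$ be $\psi(y)$ after applying $\phi_L(x)=L\tanh(x/L)$ to every entry of $Ny$, $My$ and $Sy$. With $\hat\sigma_\varepsilon^2=y'My/(n-m)$, set
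$$\hat V=\psi_{\hat L}(y),\qquad \hat L=r^{1/20}\hat\sigma_\varepsilon .$$
The test rejects when
$$y'A_ky>z_{1-\alpha}\max\{\hat V,0\}^{1/2}. \tag{5}$$
This decision is invariant to $\eta$ and to the scale of $y$.

### 2.4 Computational remarks

The weights depend only on $X$ and $R$. Problem (4) is a linear program with $O(n^2)$ unknowns, and the results below hold for any weights that make its objective $o(r)$. By (A.1) below, $|\mathcal TU|_1\le2\kappa^2\|U\|_*$. The plug-in choice $U=2A\odot A$, $Z=0$ therefore suffices whenever $\|A\odot A\|_*=o(r)$, for instance when $n\sum_{i,j}A_{ij}^4=o(r^2)$.

## 3 Asymptotic size and power

Limits are taken as $r\to\infty$, with no further condition on how $r$ grows relative to $n$.

### 3.1 Assumptions

Assumption 1 can be checked directly. It also follows from either of two primitive conditions.

**Proposition 3.1.** *(i) If $M_{ii}-H_{ii}\ge c>0$ for all $i$, then Assumption 1 holds with $\kappa=2/c$.*

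*(ii) Let the rows of $X$ be i.i.d. centered normal with nonsingular covariance, let $R$ be nonrandom, and let $\limsup m/n<1$. Then Assumption 1 holds for some $\kappa$ with probability tending to one.*

The condition in (i) reads $B_{ii}+2H_{ii}\le1-c$. When $B_{ii}$ is negligible, it is the leverage bound of one half in Cattaneo, Jansson and Newey (2018). When $H_{ii}$ is negligible, it is the leave-one-out condition.

**Assumption 2.** For constants $C_0$ and $\nu\in(0,1]$, and all $i$, we have $\sigma_i^{-2}\le C_0$ and $\mathbb E|\varepsilon_i|^{4+\nu}\le C_0$.

No assumption is placed on $\beta$.

### 3.2 Asymptotic size

**Theorem 3.2.** *Let Assumptions 1 and 2 hold. For each fixed $k$, the test (5) satisfies*
$$\sup_{\beta\in\mathbb R^m}\Big|\,\mathbb P(\text{reject})-\Phi\big(z_\alpha+\theta'A_k\theta/V_{A_k}^{1/2}\big)\Big|\to0 .$$
*In particular, its null rejection probability tends to $\alpha$ uniformly in the untested coefficients. The same holds for a sufficiently slowly diverging sequence $k=k_r$ that does not depend on $\kappa$, $C_0$ or $\nu$.*

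### 3.3 Power envelope

**Theorem 3.3.** *Let Assumption 1 hold, fix $\sigma,\Delta>0$, and consider alternatives with*
$$\|\theta\|^2\ge\sqrt2\,\sigma^2v\,\Delta. \tag{6}$$

*(i) Let $K_n\to\infty$ at any rate. Take any sequence of tests whose asymptotic size is at most $\alpha$ over normal errors with $\sigma_i^2\in[\sigma^2/2,2\sigma^2]$ and $\|\eta\|_\infty\le K_n$. Under i.i.d. $N(0,\sigma^2)$ errors, the infimum of its power over (6) and $\|\eta\|_\infty\le K_n$ is at most $\Phi(z_\alpha+\Delta)+o(1)$.*

*(ii) The test (5) with $k=k_r$ has power at least $\Phi(z_\alpha+\Delta)-o(1)$, uniformly over (6), over all $\eta$, and over all errors that satisfy Assumption 2 and $\max_i\sigma_i\le\sigma$.*

One test thus attains the envelope for all $\sigma$ and $\Delta$. Part (i) needs only a slowly diverging bound on the regression function, which Assumption 3(i) of AS permits. For fixed $k$, Lemma 2.1 shows that the loss of efficiency is geometrically small in $k$.

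Under homoskedastic normal errors, the power of the F test is given by the same formula with $v^2$ replaced by $v_F^2=r+r^2/(n-m)$ (Anatolyev, 2012). The gap between $v$ and $v_F$ is therefore the unavoidable cost of robustness.

**Proposition 3.4.** *Under Assumption 1,*
$$\mathcal I\le v^2-v_F^2\le\kappa^2\mathcal I,\qquad\text{where}\quad \mathcal I=\sum_i\Big(B_{ii}-\frac r{n-m}M_{ii}\Big)^2 .$$
*Hence the envelope coincides asymptotically with the power of the F test if and only if $\mathcal I=o(r)$.*

*Remark 1.* Let $E$ be diagonal with entries $B_{ii}/M_{ii}$. Under homoskedasticity, the null variance of the centered LO statistic contains the term $\sigma^2\|ME\eta\|^2$. By Lemma B.1, some $\eta$ with $\|\eta\|_\infty\le K_n$ makes this term at least $\sigma^2K_n^2\|MEH\|_F^2/18$. If $\|MEH\|_F^2/r$ is bounded away from zero, the power formula in Theorem 3.2 of AS then tends to $\alpha$ at the boundary of (6).

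## 4 If Assumption 1 fails

This section allows any design and any bound $\|\eta\|_\infty\le K\sigma$, where $K\in[1,\infty]$. Define
$$\mathcal R(K)=\min_{A\in\mathcal C,\ u\in\mathbb R^n}\Big\{\|A\|_F+\|\operatorname{diag}A-u\|_1+K\|u\|\Big\}, \tag{7}$$
with $u=0$ if $K=\infty$. The vector $u$ is the part of the diagonal that is removed by leave-one-out estimators. The three terms measure sampling noise, uncorrected bias, and the noise that leave-one-out estimators inherit from $\eta$.

The LO statistic corresponds to $A=B$ and $u=\operatorname{diag}B$. This choice and the choice $(B,0)$ give the upper bound in
$$\sqrt r\le\mathcal R(K)\le\sqrt r+\min\{K\sqrt r,\,r\}. \tag{8}$$
The Appendix derives the dual form
$$\mathcal R(K)=\max\Big\{\operatorname{tr}\Gamma:\ \Gamma=B\Gamma B\succeq0,\ \ \|\Gamma-ND_dN\|_F\le1,\ \ \|d\|_\infty\le1,\ \ \|d\|\le K\Big\}. \tag{9}$$
It asks for the largest random departure, with covariance $\Gamma$, that a change $d$ in the error variances can imitate.

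**Theorem 4.1.** *Let $\alpha\in(0,1/2)$, $\sigma>0$ and $K\in[1,\infty]$. The following hold for every $n$, $X$ and $R$.*

*(i) Consider the models with normal errors, $\sigma_i^2\in[\sigma^2/4,\sigma^2]$ and $\|\eta\|_\infty\le K\sigma$. Let $t\in(0,1/4]$. If a test has size at most $\alpha$ in this class, then the infimum of its power over the members with*
$$\|\theta\|^2\ge\tfrac12t^3\sigma^2\mathcal R(K)$$
*is at most $\alpha+9t$.*

*(ii) Let $\min_iM_{ii}\ge c_0>0$, and let the errors have log-concave densities. There is a test, not depending on $\sigma$, whose size is at most $\alpha$ for all $\eta$ and all error variances. Its power is at least $1-\alpha$ whenever $\max_i\sigma_i\le\sigma$, $\|\eta\|_\infty\le K\sigma$ and*
$$\|\theta\|^2\ge C\sigma^2\mathcal R(K).$$
*The constant $C$ depends only on $\alpha$ and $c_0$.*

*(iii) If $K=\infty$ and the bound $\max_i\sigma_i\le\sigma$ is known, the size and power guarantees in (ii) can be met within that bound for every design, with $C$ depending only on $\alpha$.*

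The minimax detection boundary is therefore $\sigma\mathcal R(K)^{1/2}$, up to constants. The order $r^{1/4}$ is attainable if and only if $\mathcal R(K)=O(\sqrt r)$. By (8), this is so whenever $K$ is bounded. Under Assumption 1 it is so for all $K$, because $\mathcal R(K)\le v$.

## 5 Example: unit-specific trends

Let $y_{gt}=a_g+b_gt+\varepsilon_{gt}$ for $r$ units, each observed at $T$ equally spaced dates centered at zero. The null is that every $b_g$ vanishes. Here $H_{ii}=1/T$ and $\max_iB_{ii}=3(T-1)/\{T(T+1)\}$.

For $T\ge4$, Proposition 3.1(i) applies. The test (5) then has exact asymptotic size and is efficient. This includes $T=4$, where leave-three-out fails.

For $T=5$, the recursion (2) has the fixed point $d=\frac{60}{31}(N\odot N)^{-1}\operatorname{diag}B$, with $\Gamma(d)=\frac{60}{31}B$. Hence $v^2=60r/31$ by (A.3) below. The table shows the variance that governs local power under homoskedasticity, divided by $2\sigma^4r$. Smaller values mean more power, and $\overline{a^2}$ is the average of $a_g^2$.

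| F test (not robust) | Efficient test | LO test |
|---|---|---|
| $1.33$ | $1.94$ | $1.67+0.50\,\overline{a^2}/\sigma^2$ |

The LO test is better than the efficient test when unit effects are small, which maximin optimality does not rule out. It is worse once $\overline{a^2}$ exceeds about $0.53\sigma^2$, and the gap is unbounded.

For $T=3$, take $d=\tau(1,-\frac12,1)'$ within each unit. Then $ND_dN=\tau B$ and $\|d\|=\frac32\tau\sqrt r$. By (8) and (9),
$$\mathcal R(K)\asymp\min\{K\sqrt r,\,r\}.$$
Every robust test thus loses power as the bound on the unit effects grows. If they are unrestricted, the detection boundary is of order $r^{1/2}$.

Finally, keep $T=3$ and multiply the regressors at the middle date by $\sqrt2$. Then $M_{ii}=H_{ii}$ for all $i$, and $d=\tau(1,-1,1)'$ gives the same order for $\mathcal R(K)$. The leverage condition in Proposition 3.1(i) therefore cannot be relaxed to $c=0$.

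## 6 Concluding remarks

The power of robust tests of many restrictions is limited by how closely heteroskedasticity can imitate a departure from the null. We have computed this limit exactly under Assumption 1, and up to constants in general. In both cases a studentized quadratic form attains it.

The exact constant outside Assumption 1 remains open. Theorems 3.2 and 3.3 require many restrictions and slightly more than four moments. The convergence rate proved for Lemma 2.2 is slow, and the constants in Theorem 4.1 are not optimized, so the accuracy of the procedures in small samples remains to be studied.

## Appendix A. Efficient test

In Appendices A and B, $C$ and $c$ denote positive constants that may depend on $\kappa$, $k$, $C_0$ and $\nu$.

The matrix $G$ is symmetric and positive semidefinite. Assumption 1 therefore bounds $G^{-1}$ by $\kappa$ as an operator on $\ell_1$, $\ell_2$ and $\ell_\infty$. Hence
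$$\|Q_u\|\le\kappa\|u\|_\infty,\qquad\|Q_u\|_F\le\kappa\|u\|,\qquad\|Q_u\|_*\le\kappa\|u\|_1. \tag{A.1}$$
Also, $\|ND_dM\|_F^2=d'Gd\ge\|d\|^2/\kappa$ and $M_{ii}\ge G_{ii}\ge1/\kappa$.

### A.1 Location estimator

*Proof of Lemma 2.1.* Since $BA(d)B-B=(B+BD_dB)_-\succeq0$, we have $A(d)\in\mathcal C$ and $A_k\in\mathcal C_0$. Moreover,
$$\|A(d)\|\le1+2\|d\|_\infty,\qquad\|A(d)\|_*\le r+2\|d\|_1 .$$
Each right side at most triples in a step of (2). Together with (A.1), this gives the first two bounds.

The function
$$g(d)=\tfrac12\big(\|d\|^2-\|ND_dN\|_F^2+\|\Gamma(d)\|_F^2\big)$$
is convex, with gradient $d+\operatorname{diag}A(d)$. Up to affine terms, $(1-1/\kappa)\|d\|^2-2g(d)$ equals
$$\big\{\|ND_dN\|_F^2-\|BD_dB\|_F^2-\|d\|^2/\kappa\big\}+\|(B+BD_dB)_-\|_F^2 .$$
The quadratic form in braces is at least $\|ND_dM\|_F^2-\|d\|^2/\kappa\ge0$, so this function is convex too. It follows that $\nabla g$ is a contraction with modulus $1-1/\kappa$. Its fixed point $d^*$ satisfies
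$$\|d^k-d^*\|\le\kappa\sqrt r\,(1-1/\kappa)^k,$$
because $\|d^1-d^0\|=\|\operatorname{diag}B\|\le\sqrt r$. Since $\|d^k\|_\infty\le3^k$ for every $k$,
$$\|d^*\|\le\kappa\sqrt r,\qquad\|d^*\|_\infty=o(\sqrt r). \tag{A.2}$$

Write $A^*=A(d^*)\in\mathcal C_0$ and $\Gamma^*=\Gamma(d^*)$. For any $A\in\mathcal C_0$,
$$\langle A,A^*\rangle=\langle BAB,\Gamma^*\rangle\ge\operatorname{tr}\Gamma^* .$$
Equality holds at $A=A^*$, because positive and negative parts are orthogonal. By Cauchy–Schwarz, $A^*$ solves (1), and
$$v^2=\|A^*\|_F^2=\operatorname{tr}\Gamma^*. \tag{A.3}$$
Finally, $\|A(d^k)-A^*\|_F\le2\|d^k-d^*\|$ and $\operatorname{diag}A^*=0$. Thus (A.1) gives $\|A_k-A^*\|_F\le2(1+\kappa)\|d^k-d^*\|$, and the third bound follows from $v\ge\sqrt r$. ∎

### A.2 Variance estimator

*Proof of Lemma 2.2.* By Lemma 2.1, $1\le\|A\|\le C$. Each of $\|A\|_*$, $\|A\|_F^2$ and $\|A\odot A\|_\diamond$ is at most $Cr$.

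**Step 1: the dual problem.** By linear programming duality, the minimum of (4) is the maximum of $2\langle Y,A\odot A\rangle$ over symmetric $Y$ with $\max_{i,j}|Y_{ij}|\le1$ such that
$$|\langle Y,U+\mathcal TU\rangle|\le\lambda\|U\|_\diamond,\qquad|\langle Y,\mathcal SZ\rangle|\le\lambda\|Z\|_\diamond \tag{A.4}$$
for all symmetric $U$ and $Z$. Fix such a $Y$.

Both $\mathcal T$ and $\mathcal S$ are bounded in $\|\cdot\|_\diamond$. Indeed, $\|Q_a\|_F\le\kappa$ gives $|\mathcal TU|_1\le2\kappa^2|U|_1$. Also, $|(\mathcal TU)_{ij}|\le2\|U\|\sum_aQ_{a,ij}^2$, and
$$\sum_{j,a}Q_{a,ij}^2\le\frac{\kappa^2}2\sum_{j,l}\big(N_{il}^2M_{lj}^2+M_{il}^2N_{lj}^2\big)\le\kappa^2 .$$
Since $\|U\|\le|U|_{\rm row}$, we get $|\mathcal TU|_{\rm row}\le2\kappa^2|U|_{\rm row}$. The rows of $S$ have length at most one, so the same estimates bound the second part of $\mathcal S$. Its first part is $(S\odot S)Z(S\odot S)$, and $|S\odot S|_{\rm row}\le1$. Hence $\|\mathcal SZ\|_\diamond\le3\|Z\|_\diamond$.

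**Step 2: reduction to summable rows.** For symmetric $P$, let $P^\circ$ be $P$ with its diagonal set to zero. The adjoint of $\mathcal T$ satisfies
$$u'(\mathcal T^*P)x=2\langle Q_u,P^\circ\odot Q_x\rangle .$$
Using Frobenius norms and (A.1), we get $\|\mathcal T^*P\|\le2\kappa^2\max_{i,j}|P_{ij}|$. Next take $u$ to be a coordinate vector and $x$ a vector of signs. The bounds $\|Q_u\|_*\le\kappa$ and $\|P^\circ\odot Q_x\|\le\|P^\circ\|\|Q_x\|\le2\kappa\|P\|$ give $|\mathcal T^*P|_{\rm row}\le4\kappa^2\|P\|$.

Therefore $\tilde Y=\mathcal T^*\mathcal T^*Y$ has $|\tilde Y|_{\rm row}\le8\kappa^4$. By (A.4),
$$|\langle Y-\tilde Y,Z\rangle|=|\langle Y,(I+\mathcal T)(I-\mathcal T)Z\rangle|\le C\lambda\|Z\|_\diamond .$$
Consequently,
$$|\langle Y-\tilde Y,A\odot A\rangle|\le C\lambda r,\qquad|\langle\tilde Y,\mathcal SZ\rangle|\le C\lambda\|Z\|_\diamond. \tag{A.5}$$
Let $W$ be $\tilde Y/(8\kappa^4)$ with its diagonal divided by three, so that $|W|_{\rm row}\le1$. As $A$ has zero diagonal, it remains to show that $\langle W,A\odot A\rangle=o(r)$.

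**Step 3: a tensor representation.** Let $s_a$ be the $a$-th column of $S^{1/2}$, and put $w_a=\|s_a\|^2=S_{aa}$. Then $w_a\le1$ and $\sum_aw_a\le Cr$. If $O$ is the matrix sign of $A$, then $A_{ab}=\|A\|\,s_a'Os_b$. In particular, $A_{ab}^2\le Cw_aw_b$.

For symmetric $Z$, define the $n^2\times n^2$ matrix
$$\Theta(Z)=\frac13\sum_{a,b}Z_{ab}\Big[(s_a\otimes s_a)(s_b\otimes s_b)'+(s_a\otimes s_b)(s_a\otimes s_b)'+(s_a\otimes s_b)(s_b\otimes s_a)'\Big].$$
Its rank is at most three times the number of nonzero entries of $Z$. Furthermore,
$$\|\Theta(Z)\|_*\le\sum_{a,b}|Z_{ab}|w_aw_b,\qquad\|\Theta(Z)\|_F^2\le\sum_{a,b}Z_{ab}^2w_aw_b. \tag{A.6}$$
The first bound is the triangle inequality. For the second, each of the three sums in $\Theta(Z)$ has squared Frobenius norm $\operatorname{tr}\{Z(S\odot S)Z(S\odot S)\}$, and $0\preceq S\odot S\preceq S\odot I=D_w$.

Because $A$ has zero diagonal, $\operatorname{tr}\{\Theta(Z)(O\otimes O)\}=\frac23\langle Z,A\odot A\rangle/\|A\|^2$. Hence
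$$|\langle Z,A\odot A\rangle|\le C\|\Theta(Z)\|_*. \tag{A.7}$$
Expanding the inner product gives
$$\langle\Theta(W),\Theta(Z)\rangle=\frac13\sum_{i,j,a,b}W_{ij}Z_{ab}\big(S_{ai}^2S_{bj}^2+2S_{ai}S_{aj}S_{bi}S_{bj}\big)=\frac{\langle\tilde Y,\mathcal SZ\rangle}{24\kappa^4}.$$
By (A.5), then,
$$|\langle\Theta(W),\Theta(Z)\rangle|\le C\lambda\|Z\|_\diamond. \tag{A.8}$$

**Step 4: splitting the entries by size.** Put $p_{ab}=|W_{ab}|\min(w_a,w_b)\le1$. Then
$$\sum_{a,b}p_{ab}\le\sum_{a,b}|W_{ab}|\max(w_a,w_b)\le Cr .$$
Fix an integer $\ell\ge2$. Consider the $\ell$ disjoint intervals $(\tau/\ell^2,\tau]$ with $\tau=\ell^{-2j}$ and $0\le j<\ell$. For one of them, the $p_{ab}$ that it contains sum to at most $Cr/\ell$. Split $W=W_1+W_2+W_3$ according to whether $p_{ab}$ lies above, in, or below that interval. Then
$$\operatorname{rank}\Theta(W_1)\le\frac{Cr}\tau,\qquad\|\Theta(W_2)\|_*\le\frac{Cr}\ell,\qquad\sum_{a,b}W_{3,ab}^2w_aw_b\le\frac{Cr\tau}{\ell^2}.$$
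The matrix $W_1+W_2$ has at most $Cr\ell^2/\tau$ nonzero entries, so $\|W_1+W_2\|_\diamond\le Cr\ell^2/\tau$.

Let $x=\|\Theta(W_1+W_2)\|_F$. Applying (A.8) with $Z=W_1+W_2$ gives
$$x^2\le C\lambda r\ell^2/\tau+x\,\|\Theta(W_3)\|_F .$$
By (A.6), it follows that $x\le C\sqrt r\,(\ell\sqrt{\lambda/\tau}+\sqrt\tau/\ell)$.

Let $P$ project onto the column space of $\Theta(W_1)$. Then $\Theta(W_1)=P\Theta(W_1+W_2)-P\Theta(W_2)$, so
$$\|\Theta(W_1)\|_*\le(Cr/\tau)^{1/2}x+Cr/\ell\le Cr\big(\ell^{2\ell}\sqrt\lambda+1/\ell\big).$$
By Cauchy–Schwarz,
$$|\langle W_3,A\odot A\rangle|\le C\|A\|_F\Big(\sum_{a,b}W_{3,ab}^2w_aw_b\Big)^{1/2}\le Cr/\ell .$$
Using (A.7) for $W_1$ and $W_2$, we conclude that $|\langle W,A\odot A\rangle|\le Cr(\ell^{2\ell}\sqrt\lambda+1/\ell)$. Let $r\to\infty$ and then $\ell\to\infty$. ∎

## Appendix B. Asymptotic size and power

### B.1 Assumptions

*Proof of Proposition 3.1.* (i) Put $a=N_{ii}M_{ii}$ and $b=(1-N_{ii})(1-M_{ii})$. By Cauchy–Schwarz and idempotency, $\sum_{j\ne i}|G_{ij}|\le\sqrt{ab}$. Thus
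$$G_{ii}-\sum_{j\ne i}|G_{ij}|\ge\frac{a-b}2=\frac{M_{ii}-H_{ii}}2\ge\frac c2 .$$
This gives $\|Gd\|_\infty\ge c\|d\|_\infty/2$ for all $d$.

(ii) Let $(n-m)/n\ge\gamma>0$; constants here depend only on $\gamma$. By rotation invariance, $(N,M)$ is distributed as $(ON_0O',OM_0O')$, with $N_0,M_0$ fixed and $O$ uniform on $SO(n)$. A function $f(O)$ that is $L$-Lipschitz in Frobenius norm satisfies $\mathbb P(|f-\mathbb Ef|>t)\le2e^{-cnt^2/L^2}$ (Meckes, 2019, Theorem 5.17).

The off-diagonal part of a row of $M$ or $N$ is spherically symmetric, with length at most one. Its $\ell_4$ norm therefore has mean $O(n^{-1/4})$. This norm and $M_{ii}$ are 2-Lipschitz in $O$. Hence, with probability tending to one, $\min_iG_{ii}\ge\gamma^2/4$ and every row of the off-diagonal part $G^\circ$ has length at most $Cn^{-1/2}$. On this event, a unit eigenvector $d$ of $G$ with eigenvalue below $\gamma^2/8$ must satisfy $\|d\|_\infty\le Cn^{-1/2}$.

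For a fixed unit vector with this property, $f_d=\|ND_dM\|_F$ is $2Cn^{-1/2}$-Lipschitz in $O$. Since $\sum_jG_{ij}=M_{ii}$, exchangeability gives $0\le\mathbb EG_{12}\le1/(n-1)$. Thus $\mathbb Ef_d^2\ge\gamma^2-1/(n-1)$, and $\mathbb P(f_d<3\gamma/4)\le2e^{-cn^2}$ for large $n$.

The map $d\mapsto f_d$ is 1-Lipschitz. A $\gamma/4$-net with $e^{O(n)}$ points therefore shows that $d'Gd\ge\gamma^2/4$ for all such $d$, with probability tending to one. So $\|G^{-1}\|\le8/\gamma^2$. Finally, $G^{-1}=(G-G^\circ)^{-1}(I-G^\circ G^{-1})$. The rows of $G^\circ G^{-1}$ have length $O(n^{-1/2})$, and hence bounded absolute sums. ∎

### B.2 Asymptotic size

*Proof of Theorem 3.2.* Fix $k$, and write $A=A_k$ and $L=r^{1/20}$. By invariance, set $\eta=0$. Note that $V_A\asymp r$.

**Consistency of the variance estimator.** Write $\psi_L(y)=z'\Xi z$, where $\Xi$ is block diagonal with blocks $G^{-1}UG^{-1}$ and $Z$. The vector $z\in\mathbb R^{2n}$ has entries $z_a=\phi_L(f_a'y)\phi_L(g_a'y)$. Here the $f_a'$ are the rows of $N$ and then $S$, and the $g_a'$ are the rows of $M$ and then $S$. Let $\xi$ be the vector of absolute row sums of $\Xi$. By Lemma 2.2,
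$$\|\xi\|_1\le Cr\log r,\qquad\|\xi\|_\infty\le C\log r,\qquad\|\xi\|\le C\sqrt r\log r .$$

By (3) and Lemma 2.2, $\mathbb E\psi(\varepsilon)=V_A+o(r)$. Rosenthal's inequality bounds the moments of order $4+\nu$ of $f_a'\varepsilon$ and $g_a'\varepsilon$. Also, $|\phi_L(x)|\le|x|$ and $|\phi_L(x)-x|\le|x|^{1+\nu}L^{-\nu}$. By Hölder's inequality, for each fixed $c>0$,
$$\mathbb E\sup_{L'\ge cL}|\psi_{L'}(\varepsilon)-\psi(\varepsilon)|=O(\|\xi\|_1L^{-\nu})=o(r). \tag{B.1}$$

We have $|\phi_L|\le L$, $|\phi_L'|\le1$ and $|\phi_L''|\le1/L$. The matrices with rows $f_a'$ and $g_a'$ have norm at most $\sqrt2$. Differentiation therefore gives, at every point,
$$\|\nabla\psi_L\|\le CL^3\|\xi\|,\qquad|\partial_i^2\psi_L|\le h_i:=CL^2\sum_a\xi_a(f_{ai}^2+g_{ai}^2). \tag{B.2}$$
The array $f_{ai}^2+g_{ai}^2$ has bounded row and column sums, so $\|h\|\le CL^2\|\xi\|$.

Let $\varepsilon^{(i)}$ be $\varepsilon$ with entry $i$ set to zero. Then
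$$|\psi_L(\varepsilon)-\psi_L(\varepsilon^{(i)})|\le|\varepsilon_i|\,|\partial_i\psi_L(\varepsilon^{(i)})|+h_i\varepsilon_i^2 .$$
The derivative here is independent of $\varepsilon_i$ and lies within $h_i|\varepsilon_i|$ of $\partial_i\psi_L(\varepsilon)$. The Efron–Stein inequality yields
$$\operatorname{Var}\psi_L(\varepsilon)\le C\big(\mathbb E\|\nabla\psi_L(\varepsilon)\|^2+\|h\|^2\big)\le CL^6r\log^2r=o(r^2).$$

The mean of $\hat\sigma_\varepsilon^2$ is bounded above and away from zero. Its variance is $O(1/(n-m))$, and $n-m\ge n/\kappa$. Hence $cL\le\hat L\le CL$ with probability tending to one, and (B.1) gives $\psi_{\hat L}(\varepsilon)=V_A+o_p(r)$. If $\|\theta\|\le r^{1/3}$, then (B.2) gives
$$|\hat V-\psi_{\hat L}(\varepsilon)|=O_p(r^{59/60}\log r)=o_p(r).$$
Thus $\hat V/V_A\to1$ in probability.

**Rejection probability.** We have
$$y'Ay=\theta'A\theta+\varepsilon'A\varepsilon+O_p(\|\theta\|).$$
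A zero-diagonal quadratic form in independent standardized variables with bounded fourth moments is asymptotically normal if the spectral norm of its matrix is negligible relative to the Frobenius norm (de Jong, 1987, Theorem 5.2). Hence $\varepsilon'A\varepsilon/V_A^{1/2}$ is asymptotically standard normal. This proves the claim along sequences with $\|\theta\|\le r^{1/3}$.

If $\|\theta\|>r^{1/3}$, then $y'Ay\ge r^{2/3}/2$ with probability tending to one. Meanwhile, $|\hat V|\le\hat L^4\|\xi\|_1=O_p(r^{6/5}\log r)$. Both the rejection probability and its stated approximation then tend to one. Arguing along subsequences gives uniformity in $\beta$.

**Growing $k$.** The argument applies to every sequence of designs and error laws with given constants, so the convergence is uniform over them. Let $e_k(r)$ be the largest approximation error when $\kappa$, $C_0$ and $1/\nu$ all equal $k$. Then $e_k(r)\to0$ for each $k$, so $e_{k_r}(r)\to0$ if $k_r$ diverges slowly enough. Any class with fixed constants is eventually contained in these classes. ∎

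### B.3 Power envelope

The next lemma shows that a bounded nuisance parameter can hide most of the information outside $Ny$. It uses a compactly supported prior with small Fisher information, a device familiar from the van Trees inequality (Gill and Levit, 1995).

**Lemma B.1.** *For finite $K>0$, there is a distribution $\Pi$ on $\{\eta=H\eta:\|\eta\|_\infty\le K\}$ with $\mathbb E[\eta\eta']\succeq K^2H/18$ and the following property. If $\|d\|_\infty\le1/2$, then the convolutions*
$$\Pi*N(0,I+D_d)\qquad\text{and}\qquad\Pi*N(0,I+ND_dN)$$
*are within total variation distance $6\|d\|/K$.*

*Proof.* The case $H=0$ is trivial. Otherwise, give $\Pi$ the density
$$p(\eta)\propto\prod_i\max\{1-\eta_i^2/K^2,\,0\}^3$$
on the range of $H$. Marginals of log-concave functions are log-concave (Prékopa, 1973). So if $x=\eta_i/K$ is not identically zero, its density is $(1-x^2)^3$ times an even function that is nonincreasing in $|x|$. Therefore
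$$\mathbb E(1-x^2)^{-2}\le\frac{\int_{-1}^1(1-x^2)\,dx}{\int_{-1}^1(1-x^2)^3\,dx}=\frac{35}{24}.$$

Take $h=Hh$. Since $p$ is twice continuously differentiable with compact support, $\int\partial_h^2p=0$. Thus
$$\mathbb E(\partial_h\log p)^2=-\mathbb E\,\partial_h^2\log p\le\frac{12}{K^2}\sum_ih_i^2\,\mathbb E(1-\eta_i^2/K^2)^{-2}\le\frac{18\|h\|^2}{K^2}.$$
Integration by parts gives $\|h\|^2=-\mathbb E[h'\eta\,\partial_h\log p]$, and the moment bound follows by Cauchy–Schwarz. Also, a shift by $h$ moves $\Pi$ by at most $\frac12\int|\partial_hp|\le\sqrt{18}\,\|h\|/(2K)$ in total variation.

Let $\varepsilon\sim N(0,I+D_d)$. Gaussian regression gives $H\varepsilon=\Lambda N\varepsilon+\Omega^{1/2}g$, where $g\sim N(0,H)$ is independent of $N\varepsilon$. With $\dagger$ denoting the pseudoinverse,
$$\Lambda=HD_dN\,(N+ND_dN)^\dagger,\qquad\Omega=H+HD_dH-\Lambda ND_dH .$$
Here $\|\Lambda\|\le1$, $\mathbb E\|\Lambda N\varepsilon\|^2\le2\|d\|^2$ and $\|\Omega^{1/2}-H\|_F\le\|\Omega-H\|_F\le2\|d\|$.

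The vector $\varepsilon^*=N\varepsilon+g$ has law $N(0,I+ND_dN)$. The difference $\varepsilon-\varepsilon^*$ lies in the range of $H$, and $\mathbb E\|\varepsilon-\varepsilon^*\|^2\le6\|d\|^2$. Apply the shift bound conditionally on $(\varepsilon,\varepsilon^*)$ and take expectations. ∎

*Proof of Theorem 3.3.* (i) Rescale so that $\sigma=1$. Fix $\Delta'>\Delta$, and put $t=\sqrt2\Delta'/v$ and $d=td^*$. By (A.2), $\|d\|=O(1)$ and $\|d\|_\infty\to0$. Draw $\eta$ from the prior of Lemma B.1 with $K=K_n$.

Under the null, take $\varepsilon\sim N(0,I+D_d)$. The law of $y$ is then within $o(1)$ of $\Pi*N(0,\Sigma_0)$, where $\Sigma_0=I+ND_dN$.

Under the alternative, take $\varepsilon\sim N(0,I)$ and independently $\theta\sim N(0,t\Gamma^*)$. The law of $y$ is $\Pi*N(0,\Sigma_1)$, where $\Sigma_1=I+t\Gamma^*$. By (A.3), $\mathbb E\|\theta\|^2=\sqrt2\Delta'v$. Also, $\operatorname{Var}\|\theta\|^2=2t^2\|\Gamma^*\|_F^2=O(1)$. Hence (6) holds with probability tending to one.

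Adding an independent draw of $\eta$ is a randomization. It therefore suffices to bound the power of tests of $N(0,\Sigma_0)$ against $N(0,\Sigma_1)$ at level $\alpha+o(1)$. We have $\Sigma_1-\Sigma_0=tA^*$. By (A.2) and (A.3), the eigenvalues $l_j$ of $\Sigma_0^{-1/2}tA^*\Sigma_0^{-1/2}$ satisfy $\max_j|l_j|\to0$ and $\sum_jl_j^2\to2\Delta'^2$. Under $\Sigma_0$, the log likelihood ratio is
$$\frac12\sum_j\Big\{\frac{l_jg_j^2}{1+l_j}-\log(1+l_j)\Big\}\ \xrightarrow{d}\ N(-\Delta'^2/2,\ \Delta'^2),$$
where the $g_j$ are independent standard normals. By the Neyman–Pearson lemma and Le Cam's third lemma, the power is at most $\Phi(z_\alpha+\Delta')+o(1)$. The infimum of power over (6) is at most the average power plus $o(1)$. Let $\Delta'\downarrow\Delta$.

(ii) Apply Theorem 3.2 with $\theta'A_k\theta\ge\|\theta\|^2$ and $V_{A_k}\le2\sigma^4\|A_k\|_F^2$. By Lemma 2.1, $\|A_{k_r}\|_F/v\to1$. ∎

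*Proof of Proposition 3.4.* Let $\omega=r/(n-m)$ and $A_F=B-\omega M=(1+\omega)B-\omega N$. Then $\|A_F\|_F^2=v_F^2$ and $\|\operatorname{diag}A_F\|^2=\mathcal I$. For $A\in\mathcal C_0$,
$$\langle A,A_F\rangle=(1+\omega)\operatorname{tr}(BAB)\ge v_F^2,$$
with equality if $BAB=B$. Hence
$$\|A\|_F^2\ge v_F^2+\|A-A_F\|_F^2\ge v_F^2+\mathcal I .$$
For $A=A_F-Q_{\operatorname{diag}A_F}$, the first inequality is an equality, and (A.1) gives the upper bound. The last claim follows from $r\le v_F^2\le v^2\le Cr$. ∎

## Appendix C. If Assumption 1 fails

*Proof of (9).* After minimizing over $u$, the objective in (7) is the maximum of $\langle A,W+D_d\rangle$ over symmetric $W$ with $\|W\|_F\le1$ and over $d$ with $\|d\|_\infty\le1$ and $\|d\|\le K$. This set is convex and compact, so the minimax theorem allows us to minimize over $A$ first. Put $\Gamma=N(W+D_d)N$. The infimum over $A\in\mathcal C$ is $\operatorname{tr}\Gamma$ if $\Gamma=B\Gamma B\succeq0$, and it is $-\infty$ otherwise. ∎

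*Proof of Theorem 4.1.* (i) Rescale so that $\sigma^2=2$, and let $(\Gamma,d)$ solve (9). Draw $\eta$ from the prior of Lemma B.1. If $K=\infty$, use any finite bound larger than $\|d\|$. Compare the null with $\varepsilon\sim N(0,I+tD_d)$ to the alternative with $\varepsilon\sim N(0,I)$ and $\theta\sim N(0,t\Gamma)$.

By Lemma B.1, replacing $D_d$ by $ND_dN$ changes the null law by at most $6t$. The eigenvalues $1+l_j$ of $I+t\Gamma$ relative to $I+tND_dN$ satisfy $\sum_jl_j^2\le(4t/3)^2$. The Kullback–Leibler divergence between these normal laws is at most $\frac12\sum_jl_j^2$, so Pinsker's inequality bounds their total variation distance by $t$. The average power is therefore at most $\alpha+7t$.

Let $\gamma_j$ be the eigenvalues of $\Gamma/\operatorname{tr}\Gamma$. Markov's inequality applied to $\exp\{-\|\theta\|^2/(t^3\operatorname{tr}\Gamma)\}$ gives
$$\mathbb P\big(\|\theta\|^2<t^3\operatorname{tr}\Gamma\big)\le e\prod_j(1+2\gamma_j/t^2)^{-1/2}\le2t .$$
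Since $\operatorname{tr}\Gamma=\mathcal R(K)$, part (i) follows.

(ii) Constants now depend only on $\alpha$ and $c_0$. Write $\mathcal R=\mathcal R(K)$ and $\mu=X\beta$. Let $(\bar A,u)$ solve (7), and let $E$ be diagonal with entries $u_i/M_{ii}$. Define
$$\tilde A=\bar A-\tfrac12(EM+ME),\qquad A=\tilde A+N\tilde A^2N/\|\tilde A\|_F .$$
We have $\operatorname{diag}\tilde A=\operatorname{diag}\bar A-u$ and $\|\tilde A\|_F\le C\mathcal R$. The term added to $\tilde A$ has nuclear norm at most $\|\tilde A\|_F$. Thus $\|A\|_F+\|\operatorname{diag}A\|_1\le C\mathcal R$. Since $M\mu=0$,
$$\zeta:=\mu'A\mu=\theta'\bar A\theta+\|\tilde A\theta\|^2/\|\tilde A\|_F\ge\|\theta\|^2,$$
and $\zeta=0$ under the null. Moreover,
$$\|A\theta\|^2\le4\|\tilde A\theta\|^2\le C\mathcal R\zeta,\qquad A\eta=-\tfrac12ME\eta. \tag{C.1}$$

With $\hat\varepsilon=My$, the test rejects when $y'Ay>C_1\hat s$, where
$$\hat s^2=\Big(\sum_i|A_{ii}|\hat\varepsilon_i^2\Big)^2+\sum_i(Ay)_i^2\hat\varepsilon_i^2 .$$
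Define also
$$s^2=\Big(\sum_i|A_{ii}|\sigma_i^2\Big)^2+\sum_i\sigma_i^2\,\mathbb E(Ay)_i^2 .$$
Log-concave laws have uniformly bounded kurtosis. Treating the linear, diagonal and off-diagonal terms separately therefore gives
$$\mathbb E(y'Ay-\zeta)^2\le Cs^2. \tag{C.2}$$

We use Theorem 8 of Carbery and Wright (2001). If $\varepsilon$ has a log-concave density and $f\ge0$ is a nonzero polynomial of degree at most four, then
$$\mathbb P\big(f(\varepsilon)\le x\,\mathbb Ef(\varepsilon)\big)\le Cx^{1/4}\qquad\text{for all }x>0, \tag{C.3}$$
with an absolute constant. By (C.3), each of $(Ay)_i^2$ and $\hat\varepsilon_i^2$ is at least a fixed fraction of its mean with probability at least $3/4$. Hence
$$\mathbb E[(Ay)_i^2\hat\varepsilon_i^2]\ge c\,\mathbb E(Ay)_i^2\,\mathbb E\hat\varepsilon_i^2 .$$
Since $\mathbb E\hat\varepsilon_i^2\ge c_0^2\sigma_i^2$, this bound and Jensen's inequality give $\mathbb E\hat s^2\ge cs^2$. Now apply (C.3) to $\hat s^2$ and Chebyshev's inequality to (C.2). For large enough $C_1$, the size is at most $\alpha$, for all $\eta$ and all variances.

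Under the stated alternatives, (C.1) gives $\|A\mu\|^2\le C(\sigma^2\mathcal R^2+\mathcal R\zeta)$. Bounded kurtosis and Cauchy–Schwarz then give
$$s^2+\mathbb E\hat s^2\le C\big(\sigma^4\mathcal R^2+\sigma^2\mathcal R\zeta\big).$$
If $\zeta/(\sigma^2\mathcal R)$ exceeds a large constant, (C.2) and Markov's inequality show that $y'Ay>\zeta/2>C_1\hat s$ with probability at least $1-\alpha$.

(iii) When $K=\infty$, set $E=0$. The upper bound on $s^2$ and the inequality (C.2) then involve no design constant. Reject when $y'Ay>C_2\sigma^2\mathcal R$ for a large constant $C_2$. Both guarantees follow from Chebyshev's inequality. ∎

## References

Anatolyev, S. (2012). Inference in regression models with many regressors. *Journal of Econometrics* 170, 368–382.

Anatolyev, S. and A. Korobka (2026). Parameter-invariant unbiased estimation of individual variances and their pairwise products. *Economics Letters* 268, 113145.

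Anatolyev, S. and M. Sølvsten (2023). Testing many restrictions under heteroskedasticity. *Journal of Econometrics* 236, 105473. arXiv:2003.07320.

Baraud, Y. (2002). Non-asymptotic minimax rates of testing in signal detection. *Bernoulli* 8, 577–606.

Carbery, A. and J. Wright (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Mathematical Research Letters* 8, 233–248.

Cattaneo, M. D., M. Jansson and W. K. Newey (2018). Inference in linear regression models with many covariates and heteroscedasticity. *Journal of the American Statistical Association* 113, 1350–1361.

Chao, J. C., N. R. Swanson and T. Woutersen (2023). Jackknife estimation of a cluster-sample IV regression model with many weak instruments. *Journal of Econometrics* 235, 1747–1769.

Chen, Y. (2026). Covariance identification from regression residuals. arXiv:2610.41722.

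de Jong, P. (1987). A central limit theorem for generalized quadratic forms. *Probability Theory and Related Fields* 75, 261–277.

Dobriban, E., W. J. Su, Y. Yang and Z. Zhang (2018). Robust inference under heteroskedasticity via the Hadamard estimator. arXiv:1807.00347.

Gill, R. D. and B. Y. Levit (1995). Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1, 59–79.

Hartley, H. O., J. N. K. Rao and G. Kiefer (1969). Variance estimation with one unit per stratum. *Journal of the American Statistical Association* 64, 841–851.

Ingster, Y. I. and I. A. Suslina (2003). *Nonparametric Goodness-of-Fit Testing Under Gaussian Models.* Springer.

Kline, P., R. Saggio and M. Sølvsten (2020). Leave-out estimation of variance components. *Econometrica* 88, 1859–1898.

Kolesár, M., P. Min, W. Wang and Y. Zhang (2026). Cluster-robust inference for quadratic forms. arXiv:2602.13537.

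Lim, D., W. Wang and Y. Zhang (2024). A dimension-agnostic bootstrap Anderson–Rubin test for instrumental variable regressions. arXiv:2412.01603.

Meckes, E. S. (2019). *The Random Matrix Theory of the Classical Compact Groups.* Cambridge University Press.

Mikusheva, A. and L. Sun (2022). Inference with many weak instruments. *Review of Economic Studies* 89, 2663–2686.

Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Scientiarum Mathematicarum* 34, 335–343.

Rao, C. R. (1970). Estimation of heteroscedastic variances in linear models. *Journal of the American Statistical Association* 65, 161–172.

Sunada, K., Y. Matsushita and T. Otsu (2026). Power enhancement via cross-fit variance estimation: Applications to specification, overidentification, and many-restriction testing. arXiv:2610.06119.
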